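\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\begin{abstract}
We prove that a nonzero trace class operator on $L^2(\R)$ whose Fourier--Wigner transform vanishes on the two strips $|x|<a$ and $|\xi|<b$ has rank at least $4ab$. The constant is optimal for every rank. As an application we answer a question of Bartusel: if a window $g$ is nonzero precisely on an interval of length $R>1/\sqrt2$, the spectrograms with windows $g$ and $\hat g$ together determine \emph{every} signal in $L^2(\R)$ up to a constant phase. This is false for $R<1/\sqrt2$. We also find the corresponding threshold for mixed states of any finite rank.
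\end{abstract}

\title{Ambiguity functions on a cross and two-window phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The short-time Fourier transform of a signal $f\in L^2(\R)$ with window $g\in L^2(\R)$ is
\[
V_gf(x,\xi)=\int f(t)\overline{g(t-x)}e^{-2\pi it\xi}\,dt .
\]
The phase retrieval problem asks whether the spectrogram $|V_gf|^2$ determines $f$ up to a constant factor of modulus one. It arises in ptychography and in quantum state tomography; see the survey \cite{GKR}. Knowing the spectrogram is the same as knowing the ambiguity function $V_ff$ on the support of $V_gg$. When this support is the whole plane, all signals, and even all mixed states, are determined \cite{KLSW}. For signals, a bounded hole in the support does no harm \cite{DJLT}.

Compactly supported windows behave differently. If $g$ vanishes outside an interval of length $a$, then $V_ff$ is observed only on the strip $|x|<a$. A signal with a gap of length $a$ in its support can then be multiplied by different phases on the two sides of the gap without changing the data. Uniqueness theorems for such windows therefore assume that there are no long gaps; see for instance \cite{CLSZ}. Band-limited windows have the same defect on the Fourier side.

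Bartusel \cite{Bar} proposed to use $g$ and $\hat g$ together. In $\C^d$ he showed that all signals are determined when the observed strips have half-width greater than $(d-1)/3$, or $(d-1)/4$ if $d$ is prime. The reason is that one of the two spectrograms then always suffices. On the line this argument is not available: whatever the length of the window, some signal is determined by neither spectrogram separately \cite[Theorem 2.10]{Bar}. He left open the following question \cite[end of Section 2]{Bar}.

\smallskip
\emph{Is there a compactly supported window $g$ such that $|V_gf|$ and $|V_{\hat g}f|$ together determine every $f\in L^2(\R)$ up to a constant phase?}
\smallskip

We show that the answer is yes, and we find the critical length of the window. A time-limited and a band-limited window give access to $V_ff$ on a cross
\[
X_{a,b}=\{(x,\xi)\in\R^2:\ |x|<a\ \text{ or }\ |\xi|<b\}.
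\]
The difference of two ambiguity functions is the Fourier--Wigner transform $\cA K$ of an operator $K$ of rank at most two. Our main result (Theorem \ref{rank}) is the uncertainty principle
\begin{equation}\label{intro1}
K\neq0,\quad \cA K=0\ \text{ on }X_{a,b}\qquad\Longrightarrow\qquad 4ab\le\rank K .
\end{equation}
Thus the area of the central rectangle of the cross cannot exceed the rank. The constant $4$ is optimal for every rank (Example \ref{sharp}).

Rank one already gives an inequality of independent interest: any two nonzero tempered distributions on $\R$ satisfy
\begin{equation}\label{intro2}
\dist(\supp f,\supp h)\cdot\dist(\supp\hat f,\supp\hat h)\le\frac14 .
\end{equation}
Rank two answers the question above, with critical length $1/\sqrt2$ (Corollary \ref{answer}). For example, the indicator function of $[0,1]$ and its Fourier transform do phase retrieval on $L^2(\R)$. More generally, if $ab>r/2$ every state of rank at most $r$ is determined among all states, and this fails if $ab<r/2$ (Theorem \ref{states}). We do not decide the case $ab=r/2$. In $\C^d$, the half-width required in \cite{Bar} for the combined measurements drops from about $d/3$ to about $\sqrt{d/2}$.

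The closest uncertainty principles known to us are of Benedicks type \cite{AB,Ben}. They state that $\cA K$ cannot be supported on a set of finite measure if $K\ne0$ has rank one \cite{Jam,Jan} or finite rank \cite{NR,Vem}. There $\cA K$ is required to vanish on nearly the whole plane, whereas the cross in \eqref{intro1} has density zero.

The proof is easiest to describe for a matrix $K$. Consider the first nonzero diagonal beyond the band on which $K$ vanishes. By triangularity, it has at most $\rank K$ nonzero entries in any $2a$ consecutive positions. It also has a spectral gap of length $2b$, so it cannot be too sparse. On the line there is no first nonzero diagonal, since the kernel may vanish to infinite order at the edge of its support, at different rates at infinitely many points. We construct a substitute as a limit of normalized Laplace transforms taken across the edge. The main difficulty is to obtain a nonzero limit of finite order. We overcome it with a maximum principle for entire kernels of finite rank.

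Section 2 fixes the notation and reduces spectrograms to kernels. Section 3 contains the complex analysis. In Section 4 we prove \eqref{intro1} and \eqref{intro2} and show that they are sharp. Section 5 treats phase retrieval.

\section{Preliminaries}
\subsection{Notations}
We write $\hat f(\xi)=\int f(t)e^{-2\pi it\xi}dt$, and call $\supp\hat f$ the spectrum of $f$. The value of a distribution $\nu$ on a test function $\varphi$ is $\nu(\varphi)$. If $\nu$ has locally finite support, its \emph{multiplicity} at $\tau$ is the least $l\geq 0$ such that $(t-\tau)^l\nu=0$ near $\tau$.

For a compact interval $J$ we set
\[
\Lambda_J(\zeta)=\max_{t\in J}\,(-t\re\zeta),\qquad\zeta\in\C .
\]
We use the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor} in the following form. If $E$ is entire and $|E(\zeta)|\le C(1+|\zeta|)^Ne^{\Lambda_J(\zeta)}$, then $E(\zeta)=\nu(e^{-\zeta\,\cdot})$ for a unique distribution $\nu$ supported in $J$.

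\begin{definition}
A function $F(p,q)$ on a product of two sets has \emph{rank at most $k$} if every matrix $(F(p_l,q_{l'}))_{0\le l,l'\le k}$ is singular.
\end{definition}
Equivalently, the functions $F(p,\cdot)$, or the functions $F(\cdot,q)$, span a space of dimension at most $k$. The property is preserved by pointwise limits, and by multiplication by a function of $p$ or of $q$ alone.

\subsection{Time-frequency representations}
Our reference is \cite{Gro}. Let $\pi(x,\xi)f(t)=e^{2\pi i\xi t}f(t-x)$, so that $V_gf(z)=\langle f,\pi(z)g\rangle$. We have
\begin{equation}\label{rot}
|V_hf(x,\xi)|=|V_{\hat h}\hat f(\xi,-x)| .
\end{equation}
Clearly $V_hf$ vanishes for $|x|<\dist(\supp f,\supp h)$. By \eqref{rot}, it also vanishes for $|\xi|<\dist(\supp\hat f,\supp\hat h)$.

We denote by $f\otimes h$ the operator with kernel $f(s)\overline{h(t)}$. Every trace class operator can be written as
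\begin{equation}\label{nuclear}
K=\sum_nf_n\otimes h_n,\qquad \sum_n\|f_n\|_2\|h_n\|_2<\infty .
\end{equation}
Its Fourier--Wigner transform and its spectrogram are the continuous functions
\[
\cA K(z)=\tr(\pi(z)^*K),\qquad Q_gK(z)=\langle K\pi(z)g,\pi(z)g\rangle .
\]
In particular $\cA(f\otimes h)=V_hf$ and $Q_g(f\otimes f)=|V_gf|^2$.

\begin{definition}\label{pair}
Two windows $g_1,g_2\in L^2(\R)$ form an \emph{$(a,b)$-pair} if, up to null sets, $\{g_1\ne0\}$ is an interval of length $a$ and $\{\hat g_2\neq0\}$ is an interval of length $b$.
\end{definition}

\begin{lemma}\label{data}
Let $g_1,g_2$ be an $(a,b)$-pair and let $K$ be of trace class. Then $Q_{g_1}K=Q_{g_2}K=0$ if and only if $\cA K=0$ on $X_{a,b}$.
\end{lemma}
\begin{proof}
We use the standard identity
\[
\iint Q_gK(x,\xi)e^{-2\pi i(x\eta-\xi y)}\,dx\,d\xi=\cA K(w)\,\overline{V_gg(w)},\qquad w=(y,\eta).
\]
For $K=f\otimes h$ the left side is $\langle V_gf,V_{\pi(w)g}\pi(w)h\rangle$, so this is Moyal's formula. The general case follows from \eqref{nuclear}.

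Now $V_{g_1}g_1(y,\cdot)=0$ if $|y|\ge a$. If $|y|<a$, it is the Fourier transform of a nonzero compactly supported function, and its zeros are isolated. Hence $Q_{g_1}K=0$ exactly when $\cA K=0$ on the vertical strip. By \eqref{rot}, the same argument applies to $g_2$ and the horizontal strip.
\end{proof}

\subsection{Regularization}
Fix an even function $\rho\in C_c^\infty(-1,1)$ with $\rho\ge0$ and $\int\rho=1$. Put $\rho_\eps=\eps^{-1}\rho(\cdot/\eps)$ and
\[
B_\eps f=\widehat{\rho_\eps}\cdot(\rho_\eps*f)=\iint\rho_\eps(x)\rho_\eps(\xi)\,\pi(x,\xi)f\,dx\,d\xi .
\]
The operator $B_\eps$ maps $\cS'(\R)$ into $\cS(\R)$ and enlarges supports and spectra by at most $\eps$. As $\eps\to0$ we have $B_\eps f\to f$ in $\cS'(\R)$, and $B_\eps,B_\eps^*\to I$ strongly on $L^2(\R)$.

We shall consider bounded continuous kernels with the following properties.
\begin{itemize}
\item[(H1)] $K(s,t)=0$ whenever $|s-t|<a$.
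\item[(H2)] For every $x\in\R$, the Fourier transform of $t\mapsto K(t+x,t)$ vanishes in $(-b,b)$.
\end{itemize}

\begin{lemma}\label{reg}
Let $K\neq0$ be of trace class, with $\cA K=0$ on $X_{a,b}$. For all small $\eps$, the operator $K_\eps=B_\eps KB_\eps^*$ has a nonzero bounded continuous kernel, which satisfies {\rm(H1)} and {\rm(H2)} with $a-2\eps$ and $b-2\eps$ in place of $a$ and $b$.
\end{lemma}
\begin{proof}
Since $K_\eps\to K$ weakly, $K_\eps\ne0$ for small $\eps$. From \eqref{nuclear} and the bound $|B_\eps f|\le\|\rho_\eps\|_2\|f\|_2|\widehat{\rho_\eps}|$, the kernel is continuous and dominated by $C|\widehat{\rho_\eps}(s)\widehat{\rho_\eps}(t)|$, and
\[
\cA K_\eps(x,\xi)=\int K_\eps(t,t-x)e^{-2\pi it\xi}\,dt .
\]
The operator $B_\eps^*\pi(z)^*B_\eps$ is a superposition of the $\pi(z')^*$ with $z'-z\in(-2\eps,2\eps)^2$. Hence $\cA K_\eps=0$ on $X_{a-2\eps,b-2\eps}$, which gives (H1) and (H2).
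\end{proof}

\section{Entire kernels of finite rank}
The first result of this section is the source of compactness in our argument. Its proof uses a concave penalization of the difference of two variables, a device borrowed from the theory of viscosity solutions \cite{IL}. The rank condition takes the place of the differential equation.

\begin{proposition}\label{max}
For every integer $k\ge1$ there is an integer $N$ with the following property. Let $J_j$, $j\in\Z$, be compact intervals, and let $G_j$ be entire functions on $\C^2$ such that $G_j(p,p-q)$ has rank at most $k$. Assume that
\[
u_j(p,\zeta):=\log|G_j(p,\zeta)|-\Lambda_{J_j}(\zeta)\le0\qquad\text{for }\re p\ge0,
\]
and that $\liminf_{T\to+\infty}\omega(T)/T=0$, where
\[
\omega(T):=1-\sup\{u_j(p,\zeta):\ j\in\Z,\ \re p=T,\ |\zeta|\le1\}.
\]
Then there are $j_n\in\Z$ and $p_n,\zeta_n\in\C$ such that
\begin{equation}\label{max1}
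\re p_n\to+\infty,\qquad|\zeta_n|\le2,\qquad m_n:=u_{j_n}(p_n,\zeta_n)=o(\re p_n),
\end{equation}
and, uniformly for $j\in\Z$ and for $(w,\zeta)$ in compact subsets of $\C^2$,
\begin{equation}\label{max2}
u_j(p_n+w,\zeta)\le m_n+1+N\log(1+|\zeta|)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta=1/(18k)$, and choose $N$ so that
\begin{equation}\label{N}
\exp(2-N\theta^2)<\frac1{2k}.
\end{equation}
Take $T=T_n\to\infty$ with $\omega=\omega(T)=o(T)$, and put $\lambda=\omega^{1/2}T^{-3/2}$. Then
\[
\omega\geq1,\qquad\lambda T\to0,\qquad\omega=o(\lambda T^2).
\]
For $r\ge0$ define the increasing function
\[
\psi(r)=N\log(1+r)+N\lambda\big(T^2-(T-r)_+^2\big).
\]
It satisfies
\begin{equation}\label{psi}
N\lambda T\min\{r,T\}\le\psi(r)\le N\log(1+r)+2N\lambda Tr .
\end{equation}
The supremum of
\[
u_j(p,\zeta)-\lambda(\re p-T)^2-\psi(|\zeta|)
\]
over $j\in\Z$, $\re p\ge0$, $\zeta\in\C$ lies between $1-\omega-\psi(1)$ and $0$. Choose $(j_n,p_n,\zeta_n)$ where this expression is within $1$ of the supremum. Then
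\[
-m_n+\lambda(\re p_n-T)^2+\psi(|\zeta_n|)\le\omega+\psi(1)=O(\omega).
\]
The three terms on the left are nonnegative. Hence $m_n$, $\re p_n-T$ and $|\zeta_n|$ are all $o(T)$. Put $\beta=2\lambda(\re p_n-T)=o(1)$. For large $n$, the choice of the point gives
\begin{equation}\label{touch}
u_j(p_n+w,\zeta)\le m_n+1+\beta\re w+\lambda|w|^2+\psi(|\zeta|)-\psi(|\zeta_n|)
\end{equation}
for all $j$, all $\zeta$ and $|w|\le T/2$. Together with \eqref{psi}, this proves \eqref{max2}.

It remains to show that $r:=|\zeta_n|\le2$ for large $n$. Suppose that $r>2$, and set
\[
v=\frac{\zeta_n}r,\qquad S=\Big(\lambda+\frac1{8r^2}\Big)^{-1/2}.
\]
Then $\lambda S^2\le1$ and $S\le3r\leq T/2$. On $[r/2,3r/2]\subset(0,T)$ we have
\[
-\psi''\ge\frac N{4r^2}+2N\lambda=\frac{2N}{S^2}.
\]
So for real $y$ with $|y|\le r/2$, writing $\Lambda=\Lambda_{J_{j_n}}$,
\[
\psi(r+y)\le\psi(r)+\psi'(r)y-\frac{Ny^2}{S^2},\qquad\Lambda(\zeta_n+yv)=\Lambda(\zeta_n)+y\Lambda(v).
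\]
Consider
\[
F(w,y)=e^{-\beta w-(\Lambda(v)+\psi'(r))y}\,\frac{G_{j_n}(p_n+w,\zeta_n+yv)}{G_{j_n}(p_n,\zeta_n)} .
\]
Then $F(0,0)=1$, and by \eqref{touch},
\begin{equation}\label{gauss}
|F(w,y)|\le\exp\Big(2-\frac{Ny^2}{S^2}\Big),\qquad |w|\le S,\quad -\frac r2\le y\le\frac r2 .
\end{equation}

Let $\alpha_l=l\theta S$ for $0\le l\le k$, so that $0\le\alpha_l\le S/18\le r/6$. The matrix with entries $F(\alpha_lv,\alpha_l-\alpha_{l'})$ is singular. Indeed, up to factors depending only on $l$ or only on $l'$, its entries are the values of $G_{j_n}(p,p-q)$ at
\[
p=p_n+\alpha_lv,\qquad q=p_n-\zeta_n+\alpha_{l'}v .
\]
On the other hand, \eqref{gauss} and the Schwarz lemma give $|F(w,0)-1|\le9|w|/S$. Hence the diagonal entries have modulus at least $1/2$. By \eqref{gauss} and \eqref{N}, the other entries have modulus less than $1/(2k)$. The matrix is therefore strictly diagonally dominant, hence invertible, a contradiction.
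\end{proof}

The next two lemmas are classical in substance. The first is a case of Levi-Civita's functional equation, and the second is an elementary gap theorem of the kind studied in \cite{Lev}. We include the proofs because the exact constants matter.

\begin{lemma}\label{LC}
Let $\nu$ be a compactly supported distribution and $E(\zeta)=\nu(e^{-\zeta\,\cdot})$. If $E(p-q)$ has rank at most $k$, then $\nu$ has finite support and total multiplicity at most $k$.
\end{lemma}
\begin{proof}
The translates of $E$ span a translation invariant space of dimension at most $k$. This space is closed under pointwise limits, so it contains all derivatives of $E$. A linear relation among $E,E',\dots,E^{(k)}$ means that $P\nu=0$ for a nonzero polynomial $P$ of degree at most $k$.
\end{proof}

\begin{lemma}\label{gap}
Let $0\ne\nu\in\cS'(\R)$ have locally finite support, with total multiplicity at most $k$ in every interval of length $L$. If $\hat\nu=0$ in $(-b,b)$, then $2bL\le k$.
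\end{lemma}
\begin{proof}
Take $\eps<b$ so small that $\widehat{\rho_\eps}$ is nonzero at some point of $\supp\nu$, and put $b'=b-\eps$. The Cauchy transform
\[
\Gamma(z)=\nu\Big(\frac{\widehat{\rho_\eps}}{\cdot-z}\Big),\qquad z\notin\R,
\]
extends to a meromorphic function with at least one pole. Its poles lie in $\supp\nu$, and their orders do not exceed the multiplicities of $\nu$. In the upper half-plane,
\[
\Gamma(z)=2\pi i\int_0^\infty(\rho_\eps*\hat\nu)(\xi)\,e^{2\pi iz\xi}\,d\xi,
\]
and there is a similar formula in the lower half-plane. The function $\rho_\eps*\hat\nu$ has polynomial growth and vanishes in $(-b',b')$. Hence, for some $C$ and $M$,
\[
|\Gamma(x+iy)|\le C(1+|y|^{-M})e^{-2\pi b'|y|}.
\]

Choose a real $x_0$ which is neither a zero nor a pole of $\Gamma$. Let $n(t)\le k(2t/L+1)$ be the number of poles in $|z-x_0|\le t$, counted with their orders. Jensen's formula gives, as $R\to\infty$,
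\begin{align*}
\log|\Gamma(x_0)|&\le\frac1{2\pi}\int_0^{2\pi}\log|\Gamma(x_0+Re^{i\vartheta})|\,d\vartheta+\int_0^R\frac{n(t)}t\,dt\\
&\le-4b'R+\frac{2kR}L+O(\log R).
\end{align*}
Thus $2b'L\le k$, and we let $\eps\to0$.
\end{proof}

\section{An uncertainty principle for the cross}
We first prove a version of \eqref{intro1} for kernels. The rank is restricted only locally, which will be needed for mixed states.

\begin{theorem}\label{kernel}
Let $a,b>0$ and let $k\ge1$ be an integer. Let $K\not\equiv0$ be a bounded continuous function on $\R^2$ satisfying {\rm(H1)}, {\rm(H2)} and
\begin{itemize}
\item[\rm(H3)] $K$ has rank at most $k$ on $I\times\R$, for every interval $I$ of length less than $2a$.
\end{itemize}
Then $4ab\le k$.
\end{theorem}

\begin{proof}
Replacing $K$ by $K(-s,-t)$ if necessary, we may assume that $K(s,t)\ne0$ for some $s>t$. Let $a_+\ge a$ be the infimum of $s-t$ over these points. Put $H(s,t)=cK(s+a_+,t)$, with $c>0$ so small that $|H|\le a^{-2}$. Then $H$ satisfies (H2) and (H3), and
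\begin{equation}\label{edge}
H(s,t)=0\quad\text{for }-2a<s-t\le0 .
\end{equation}
Moreover, $H$ does not vanish identically on any strip $0<s-t<\gamma$.

\smallskip
\emph{Step 1. Cutting the edge of the support.}
Fix $\eta>0$ with $\delta:=4(2k+1)\eta<a/2$, and let
\[
\Sigma=\{t\in\R:\ H(s,t)\ne0\text{ for some }s\in(t,t+\eta)\}.
\]
Among any $2k+1$ consecutive intervals $[2n\eta,(2n+2)\eta)$, at least one does not meet $\Sigma$. Otherwise, using every other interval, we could find $t_0<\dots<t_k$ with $t_{l+1}-t_l>2\eta$, and $s_l\in(t_l,t_l+\eta)$ with $H(s_l,t_l)\ne0$. By \eqref{edge}, $H(s_l,t_{l'})=0$ for $l<l'$. The matrix $(H(s_l,t_{l'}))$ would be triangular and invertible, contrary to (H3).

Group these intervals into consecutive blocks of $2k+1$. In each block select one that does not meet $\Sigma$, and remove from $\R$ the interior of its right half. What remains is a union of compact intervals $J_j$, $j\in\Z$, which we number from left to right. Their endpoints lie in $\eta\Z$, their lengths are between $\eta$ and $\delta$, and consecutive ones are at distance $\eta$. Furthermore,
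\begin{equation}\label{cells}
H(s,t)\ne0,\quad0<s-t<\eta\qquad\Longrightarrow\qquad s,t\in J_j\ \text{ for some }j .
\end{equation}
Indeed, if $[t,s]$ met a removed interval, then $t\in\Sigma$ would lie in the corresponding selected interval.

\smallskip
\emph{Step 2. Laplace transforms.}
For a compact interval $I$ of length less than $2a$, let
\[
G_I(p,\zeta)=\iint_{I\times I}H(s,t)\,e^{-p(s-t)-\zeta t}\,ds\,dt,\qquad G_j=G_{J_j}.
\]
By (H3), $H$ is a sum of at most $k$ products $f(s)h(t)$ of continuous functions on $I\times I$. Therefore
\[
G_I(p,p-q)=\iint_{I\times I}H(s,t)\,e^{-ps+qt}\,ds\,dt
\]
has rank at most $k$. By \eqref{edge}, only points with $s>t$ contribute, so $|G_j(p,\zeta)|\le e^{\Lambda_{J_j}(\zeta)}$ for $\re p\ge0$.

To apply Proposition \ref{max} we must check that $\liminf\omega(T)/T=0$. If not, there is $\gamma\in(0,\eta)$ such that $\omega(T)\ge\gamma T$ for all large $T$. Fix $j$ and $|\zeta|\le1$. The function $G_j(\cdot,\zeta)$ is the Laplace transform of the continuous function
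\[
W(x)=\int_{J_j\cap(J_j-x)}H(t+x,t)\,e^{-\zeta t}\,dt,
\]
which is supported in $[0,\delta]$. Our assumption gives $|G_j(p,\zeta)|\le Ce^{\Lambda_{[\gamma,\delta]}(p)}$ for all $p\in\C$. By the Paley--Wiener--Schwartz theorem, $W(x)=0$ for $x<\gamma$. As $\zeta$ is arbitrary in a disc, $H$ vanishes on the part of $J_j\times J_j$ where $0<s-t<\gamma$. By \eqref{cells} it vanishes on this whole strip, which is false.

\smallskip
\emph{Step 3. The limit distribution.}
Let $j_n,p_n,\zeta_n,m_n$ be given by Proposition \ref{max}. By \eqref{max1},
\begin{equation}\label{small}
\epsilon_n:=e^{-m_n-\eta\re p_n}\longrightarrow0 .
\end{equation}
Let $c_n$ be the left endpoint of $J_{j_n}$. For each $l\in\Z$ there are only finitely many possibilities for the interval $J_{n,l}=J_{j_n+l}-c_n$. After passing to a subsequence, it equals a fixed interval $J^*_l$ for all large $n$. Define
\[
E_{n,l}(w,\zeta)=e^{c_n\zeta-m_n}\,G_{j_n+l}(p_n+w,\zeta).
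\]
By \eqref{max2}, uniformly in $l$ and locally uniformly in $(w,\zeta)$,
\begin{equation}\label{bound}
|E_{n,l}(w,\zeta)|\le e^{1+o(1)}(1+|\zeta|)^N\exp\Lambda_{J_{n,l}}(\zeta).
\end{equation}
Also $|E_{n,0}(0,\zeta_n)|=\exp\Lambda_{J_{n,0}}(\zeta_n)\ge1$, because $0\in J_{n,0}$.

By Montel's theorem and a diagonal argument, we may assume that $E_{n,l}$ converges locally uniformly for each $l$. By \eqref{bound} and Liouville's theorem the limit does not depend on $w$, and we denote it by $E_l(\zeta)$. Since $|\zeta_n|\le2$, we have $E_0\not\equiv0$. By \eqref{bound} again,
\[
E_l(\zeta)=\nu_l(e^{-\zeta\,\cdot}),\qquad\supp\nu_l\subset J_l^*,\qquad|\hat\nu_l(\xi)|\le e\,(1+2\pi|\xi|)^N .
\]
Let $\chi_l$ be translates of a fixed test function, with $\chi_l=1$ near $J^*_l$. The last bound gives $|\nu_l(\varphi)|\le C\|\chi_l\varphi\|_{C^{N+2}}$ with $C$ independent of $l$. Hence $\nu=\sum_l\nu_l$ converges in $\cS'(\R)$. The intervals $J_l^*$ are disjoint, so $\nu\ne0$.

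\smallskip
\emph{Step 4. The spectral gap.}
For $\kappa\in C_c^\infty(-b,b)$ we have
\begin{multline}\label{test}
\sum_l\int\kappa(\xi)E_{n,l}(0,2\pi i\xi)\,d\xi\\
=e^{-m_n}\sum_j\iint_{J_j\times J_j}H(s,t)e^{-p_n(s-t)}\hat\kappa(t-c_n)\,ds\,dt .
\end{multline}
By \eqref{edge} and \eqref{cells}, the points with $s-t<\eta$ contribute
\[
e^{-m_n}\int_0^\eta e^{-p_nx}\int_\R H(t+x,t)\hat\kappa(t-c_n)\,dt\,dx,
\]
which is zero by (H2). The other points contribute at most $C\|\hat\kappa\|_1\epsilon_n$. So \eqref{test} tends to $0$.

We may pass to the limit term by term on the left. To see this, let $d$ be the left endpoint of $J_{n,l}$, so that $|d|\ge\eta|l|$. By \eqref{bound}, the functions $e^{d\zeta}E_{n,l}(0,\zeta)$ are bounded on $|\zeta|\le2\pi b+1$, uniformly in $l$ and in large $n$. Cauchy's estimates and two integrations by parts then bound the $l$-th term by $C/(1+l^2)$. We conclude that $\nu(\hat\kappa)=\sum_l\int\kappa\,\hat\nu_l=0$. Thus $\hat\nu=0$ in $(-b,b)$.

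\smallskip
\emph{Step 5. Counting multiplicities.}
Suppose that the convex hull $I$ of $J^*_{l_1}\cup\dots\cup J^*_{l_2}$ has length less than $2a$. By \eqref{edge} and \eqref{cells}, for large $n$ the difference
\[
e^{c_n\zeta-m_n}G_{I+c_n}(p_n+w,\zeta)-\sum_{l=l_1}^{l_2}E_{n,l}(w,\zeta)
\]
is an integral over points with $s-t\ge\eta$. For fixed $w$ and $\zeta$ it is therefore $O(\epsilon_n)$. With $\zeta=w-w'$, its first term has rank at most $k$ as a function of $(w,w')$, by Step 2. By \eqref{small}, the same holds for $\sum_{l=l_1}^{l_2}E_l(w-w')$. Lemma \ref{LC} shows that $\sum_{l=l_1}^{l_2}\nu_l$ has finite support and total multiplicity at most $k$.

The intervals $J_l^*$ which meet a given interval of length $2a-3\delta$ have a convex hull of length less than $2a$. So Lemma \ref{gap} applies to $\nu$ with $L=2a-3\delta$, and gives $2b(2a-3\delta)\le k$. Since $\delta$ can be taken arbitrarily small, $4ab\le k$.
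\end{proof}

\subsection{Operators of finite rank}
\begin{theorem}\label{rank}
Let $K\ne0$ be an operator of finite rank on $L^2(\R)$. If $\cA K=0$ on $X_{a,b}$, then $4ab\le\rank K$.
\end{theorem}
\begin{proof}
The kernel of $B_\eps KB_\eps^*$ has rank at most $\rank K$. Lemma \ref{reg} and Theorem \ref{kernel} give $4(a-2\eps)(b-2\eps)\le\rank K$ for all small $\eps$.
\end{proof}

\begin{corollary}\label{quarter}
Inequality \eqref{intro2} holds for all nonzero $f,h\in\cS'(\R)$. Equality holds for $f=\sum_{n\in\Z}\delta_n$ and $h=\sum_{n\in\Z}(-1)^n\delta_{n+1/2}$.
\end{corollary}
\begin{proof}
Call the two distances $a$ and $b$; we may assume that they are positive. For small $\eps$, the operator $B_\eps f\otimes B_\eps h$ has rank one, and its Fourier--Wigner transform vanishes on $X_{a-2\eps,b-2\eps}$. Now apply Theorem \ref{rank}. In the example, Poisson's formula shows that the spectra are $\Z$ and $\Z+\frac12$.
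\end{proof}

\subsection{Sharpness}
The examples are regularized Dirac combs, of the kind used in the quantum codes of \cite{GKP}.

\begin{example}\label{sharp}
Let $4ab<k$. We construct an operator $K$ of rank $k$ with $\cA K=0$ on $X_{a,b}$. Choose $\alpha>2a$ and $\beta>2b$ with $\alpha\beta=k$, and put $z_0=(\alpha/2,\beta/2)$. For $l,m\in\Z/k\Z$ let
\[
e_l=\sum_{n\in\Z}\delta_{(n+l/k)\alpha},\qquad
\tilde e_m=\frac1{\sqrt k}\sum_le^{2\pi ilm/k}e_l=\frac1{\sqrt k}\sum_{n\in\Z}e^{2\pi inm/k}\delta_{n/\beta}.
\]
The two families are related by a unitary matrix, so
\[
K:=\sum_lB_\eps\pi(z_0)e_l\otimes B_\eps e_l=\sum_mB_\eps\pi(z_0)\tilde e_m\otimes B_\eps\tilde e_m .
\]
The supports of $e_l$ and $\pi(z_0)e_l$ are at distance $\alpha/2$. The spectrum of $\tilde e_m$ is $(\Z+m/k)\beta$, at distance $\beta/2$ from that of $\pi(z_0)\tilde e_m$. For small $\eps$, the first expression for $K$ shows that $\cA K=0$ for $|x|<a$, and the second that $\cA K=0$ for $|\xi|<b$. The functions $f_l=B_\eps e_l$ are nonzero and have disjoint supports, and so do the $B_\eps\pi(z_0)e_l$. Hence $\rank K=k$.

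Suppose now that $k=2r$. Then $\pi(z_0)e_l=(-1)^{l+r}e_{l+r}$. Put $\gamma_l=(-1)^l(-i)^r$ and
\[
\sigma_\pm=\sum_{l=0}^{r-1}(f_l\pm\gamma_lf_{l+r})\otimes(f_l\pm\gamma_lf_{l+r}).
\]
These are positive operators of rank $r$, and expanding gives $\sigma_+-\sigma_-=2i^rK$. So they are distinct, and $\cA\sigma_+=\cA\sigma_-$ on $X_{a,b}$.
\end{example}

\section{Applications to phase retrieval}
By a \emph{state} we mean a positive trace class operator; its trace need not be one. Since the cross is not dense in the plane, the two spectrograms cannot separate all states, cf.\ \cite{KLSW}. We ask instead whether the states of a given rank are determined among all states, in the sense of \cite{CHST}.

\begin{theorem}\label{states}
Let $g_1,g_2$ be an $(a,b)$-pair and let $r\ge1$ be an integer.
\begin{itemize}
\item[\rm(i)] Assume $ab>r/2$. If $\sigma_0,\sigma$ are states with $\rank\sigma_0\le r$, and $Q_{g_j}\sigma=Q_{g_j}\sigma_0$ for $j=1,2$, then $\sigma=\sigma_0$.
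\item[\rm(ii)] If $ab<r/2$, there are two distinct states of rank $r$, with Schwartz kernels, which have the same two spectrograms.
\end{itemize}
\end{theorem}
\begin{proof}
Part (ii) follows from Example \ref{sharp} and Lemma \ref{data}.

For (i), suppose that $K=\sigma_0-\sigma\ne0$. By Lemmas \ref{data} and \ref{reg}, for small $\eps$ the kernel of $K_\eps$ is nonzero and satisfies (H1), (H2) with $a'=a-2\eps$ and $b'=b-2\eps$. Write $\sigma=\sum_n\phi_n\otimes\phi_n$ and put $\Psi(s)=(B_\eps\phi_n(s))_n\in\ell^2$. Define $\Psi_0(s)\in\C^r$ in the same way from $\sigma_0$. Then
\[
K_\eps(s,t)=\langle\Psi_0(s),\Psi_0(t)\rangle-\langle\Psi(s),\Psi(t)\rangle .
\]
Let $s_0,\dots,s_r$ lie in an interval of length less than $a'$. There is a nontrivial relation $\sum_lc_l\Psi_0(s_l)=0$. By (H1), the vectors $\Psi(s_l)$ have the same Gram matrix as the $\Psi_0(s_l)$, so $\sum_lc_l\Psi(s_l)=0$ as well. Hence $\sum_lc_lK_\eps(s_l,\cdot)=0$.

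Thus $K_\eps$ has rank at most $r$ on $I\times\R$ if $|I|<a'$, and therefore rank at most $2r$ if $|I|<2a'$. Theorem \ref{kernel} gives $4a'b'\le2r$, which is false for small $\eps$.
\end{proof}

The case $r=1$ answers the question stated in the Introduction.

\begin{corollary}\label{answer}
Let $g\in L^2(\R)$ be nonzero almost everywhere on an interval of length $R$, and zero outside it. If $R>1/\sqrt2$, then for all $f,f'\in L^2(\R)$,
\[
|V_gf|=|V_gf'|\ \text{ and }\ |V_{\hat g}f|=|V_{\hat g}f'|\quad\Longrightarrow\quad f'=cf\ \text{ with }|c|=1 .
\]
If $R<1/\sqrt2$ this implication fails, even for Schwartz functions.
\end{corollary}
\begin{proof}
The Fourier transform of $\hat g$ is $g(-\,\cdot)$, so $g,\hat g$ is an $(R,R)$-pair. Apply Theorem \ref{states} with $r=1$, noting that $f\otimes f=f'\otimes f'$ exactly when $f'=cf$ with $|c|=1$.
\end{proof}

\begin{example}
Arbitrarily short windows can be used if the Fourier transform is replaced by a fractional Fourier transform $\mathcal F_\vartheta$, $\sin\vartheta\neq0$. For $g$ as in Corollary \ref{answer}, the windows $g$ and $\mathcal F_\vartheta g$ give access to $V_ff$ on two centered strips of width $2R$ which meet at the angle $\vartheta$. Their intersection has area $4R^2/|\sin\vartheta|$. A matrix in $SL(2,\R)$ maps their union onto a cross $X_{a,b}$ with $ab=R^2/|\sin\vartheta|$. Conjugation by the corresponding metaplectic operator preserves the rank of $K$ and acts on $|\cA K|$ by this change of variables \cite[Section 9.4]{Gro}. By Theorem \ref{rank}, all signals are determined when $0<|\sin\vartheta|<2R^2$.
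\end{example}

We next treat $\C^d$, where the argument is elementary. For a matrix $K$ indexed by $\Z_d=\Z/d\Z$ put
\[
\cA K(x,\xi)=\sum_{t\in\Z_d}K(t,t-x)e^{-2\pi it\xi/d},
\]
and let $|x|$ be the distance from $x$ to $0$ in $\Z_d$.

\begin{proposition}\label{finite}
Let $a,b$ be positive integers and $K\ne0$. If $\cA K(x,\xi)=0$ whenever $|x|<a$ or $|\xi|<b$, then $4ab\le d\,\rank K$.
\end{proposition}
\begin{proof}
Let $x_0\ge a$ be the least positive integer for which $u(t)=K(t+x_0,t)$ is not identically zero. If $0<t'-t<2a$, then $K(t+x_0,t')=0$. By triangularity, $u$ has at most $\rank K$ nonzero entries in any $2a$ consecutive positions. Averaging gives $\#\supp u\le d\,\rank K/(2a)$. On the other hand, $\hat u$ has $2b-1$ consecutive zeros. Since Vandermonde matrices are invertible, $\#\supp u\ge2b$, cf.\ \cite{DS}.
\end{proof}

In particular, every $f\in\C^d$ is determined up to a phase by the values of $V_ff=\cA(f\otimes f)$ on $\{|x|\le m\}\cup\{|\xi|\le m\}$, provided that
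\[
2(m+1)^2>d .
\]
In \cite[Corollary 3.1]{Bar} this was proved for $m>(d-1)/3$, and for $m>(d-1)/4$ if $d$ is prime. Our condition cannot be relaxed to include $d=2(m+1)^2$. In that case let $f_0$ and $f_1$ be the indicator functions of the even and the odd multiples of $m+1$. Their supports are at distance $m+1$, and so are the spectra of $f_0+f_1$ and $f_0-f_1$. As in Example \ref{sharp}, the signals $f_0\pm if_1$ have the same data.

\begin{remark}
The results are specific to dimension one. On $\R^n$, $n\ge2$, take
\[
f(t)=f_1(t_1)f_2(t'),\qquad h(t)=h_1(t_1)h_2(t'),
\]
where $f_1,h_1$ have distant supports and $f_2,h_2$ have distant spectra. Both distances in \eqref{intro2} can then be made arbitrarily large. Given a compactly supported window and a band-limited window, the signals $f+h$ and $f-h$ have the same two spectrograms once these distances are large enough.
\end{remark}

\end{document}
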